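\documentclass[11pt,a4paper]{article}
\usepackage[left=2cm,top=2.5cm,bottom=2.5cm,right=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,url}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bf}{\mathrm{B}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bfseries The second volume moment of hyperbolic Poisson zero cells:\\ an elementary derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
B\"uhler and Th\"ale proved two theorems on the second volume moment of the zero cell of a Poisson hyperplane tessellation in hyperbolic space. At the critical intensity, the moment of the cell truncated at radius $R$ is of order $R^3$. Above it, the full moment is a value of a Meijer $G$-function. We give short, self-contained proofs of both theorems in every dimension. The first follows from a change of variables and dominated convergence, which also yields the exact constant in front of $R^3$. The second is reduced to Euler's beta integral and Fourier inversion on the real line. The Kunze--Stein phenomenon, the spherical Plancherel theorem and Legendre functions are not needed.
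\end{abstract}

\section{Introduction and main results}

The zero cell $Z_o$ of a Poisson hyperplane tessellation is the cell that covers a prescribed point $o$. For the isotropic model in $\RR^d$, the second moment of its volume is known in closed form. It is a threefold convolution evaluated at the origin and can therefore be computed with the Fourier transform, see \cite[pages 178--179]{Matheron} and \cite[Theorem 16.7.1]{HS}.

In the hyperbolic space $\HH^d$, $d\ge2$, the zero cell need not be bounded. With the intensity $\gamma$ normalized as in Section \ref{sec:model}, it is almost surely bounded precisely when $\gamma$ is at least
\[
\gamma_c^{(d)}\coloneqq\sqrt\pi\,(d-1)\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)},
\]
see \cite{BGR,GKT,PorretBlanc}. The mean of its volume $\cH^d(Z_o)$ is finite only for $\gamma>\gamma_c^{(d)}$. It was computed in \cite[Theorem 7.1]{BHT}, and for arbitrary constant curvature in \cite{GuKT}. The second moment was determined by B\"uhler and Th\"ale \cite{BT}. The purpose of this paper is to simplify the proofs of their two main theorems, of which we know no other proofs.

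We begin with the critical case. Let $B_R$ be the ball of radius $R$ around $o$. By \cite[Theorem~1]{BT}, the second moment and the variance of $\cH^d(Z_o\cap B_R)$ lie between two positive multiples of $R^3$ for large $R$. We prove the following sharper statement.

\begin{theorem}[Critical growth with exact constant]\label{thm:critical}
For $d\ge2$ and $\gamma=\gamma_c^{(d)}$,
\[
\lim_{R\to\infty}\frac{\EE\cH^d(Z_o\cap B_R)^2}{R^3}
=\lim_{R\to\infty}\frac{\Var\cH^d(Z_o\cap B_R)}{R^3}
=\frac{2\pi^{d-1}}{3\,(d-2)!}.
\]
\end{theorem}

The second moment is an integral over triangles with a vertex at $o$. In \cite{BT} the range of the angle at $o$ is split, and upper and lower bounds are derived separately. We write the three sides as $u+v$, $u+w$ and $v+w$ instead. In these classical coordinates, the Gromov products of the triangle, the hyperbolic form of Heron's factorization turns the integrand into a product that tends to a constant. The factor $R^3/3$ is then the volume of a Euclidean pyramid.

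For the supercritical case we reprove \cite[Theorem 2]{BT}. The Meijer $G$-function appearing in it is defined in \eqref{eq:G} below.

\begin{theorem}[Supercritical second moment]\label{thm:super}
Let $d\ge2$ and $\gamma>\gamma_c^{(d)}$, and put $a=\frac14\big(\frac{\gamma}{\sqrt\pi}\frac{\Gamma(d/2)}{\Gamma((d+1)/2)}-d+1\big)$. Then $\EE\cH^d(Z_o)^2$ is finite and equal to
\[
\frac{\gamma^3\pi^{d-2}}{32}\,\Gamma\Big(\frac d2\Big)^2
G^{5,5}_{10,10}\left(1\,\middle|\,\begin{matrix}
1-a,\,1-a,\,1-a,\,\frac{5-d}4,\,\frac{3-d}4,\,a+\frac{d+1}2,\,a+\frac{d+1}2,\,a+\frac{d+1}2,\,0,\,\frac12\\[2pt]
a,\,a,\,a,\,\frac{d-1}4,\,\frac{d+1}4,\,\frac{1-d}2-a,\,\frac{1-d}2-a,\,\frac{1-d}2-a,\,1,\,\frac12
\end{matrix}\right).
\]
\end{theorem}

As in \cite{BT} and in the Euclidean case, we write the moment as $(f*f*f)(o)$, where $f$ decays exponentially with the distance from $o$, and pass to the spherical transform $\widehat f$. There are two obstacles. First, $f$ is not integrable for $\gamma\le2\gamma_c^{(d)}$. For this reason \cite{BT} works in $L^2$, with the Plancherel theorem, the Kunze--Stein phenomenon \cite{Cowling} and an approximation lemma. Second, $\widehat f$ has to be computed. In \cite{BT} this takes three tabulated integrals for Legendre functions of both kinds and a decay estimate for spherical functions.

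Both obstacles disappear in the upper half-space model. There the horizontal sections of a hyperbolic ball are Euclidean balls, and integrating their volumes shows in a few lines that $\widehat f$ is a multiple of the squared modulus of a beta integral. The same computation shows that $f$ is integrable against the weight $x_d^{(d-1)/2}$, where $x_d$ is the height. Integration against this weight is multiplicative under convolution, so Fubini's theorem replaces the $L^2$-theory. What remains is the classical inversion formula at the single point $o$, and we include a direct proof of it.

The coordinates used for Theorem \ref{thm:critical} also recover \cite[Corollary 5]{BT} without the exact formula.

\begin{corollary}[Approach to the critical intensity]\label{cor:div}
As $\gamma\downarrow\gamma_c^{(d)}$,
\[
\big(\gamma-\gamma_c^{(d)}\big)^3\,\EE\cH^d(Z_o)^2\longrightarrow\frac{2\pi^{d-1}}{(d-2)!}\bigg(\frac{\gamma_c^{(d)}}{d-1}\bigg)^3 .
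\]
\end{corollary}

Section \ref{sec:prelim} fixes the notation and proves the two facts about radial functions that we need. Theorem~\ref{thm:critical} and Corollary \ref{cor:div} are proved in Section \ref{sec:critical}, and Theorem \ref{thm:super} in Section \ref{sec:super}. The last two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic space}

Throughout, $d\ge2$ and $\rho\coloneqq(d-1)/2$. We write $\omega_n\coloneqq2\pi^{n/2}/\Gamma(n/2)$ for the surface area of the unit sphere in $\RR^n$, so that $\omega_1=2$. Euler's beta integral is
\[
\Bf(z,z')=\int_0^1y^{z-1}(1-y)^{z'-1}\,dy=\int_0^\infty\frac{y^{z-1}\,dy}{(1+y)^{z+z'}}=\frac{\Gamma(z)\Gamma(z')}{\Gamma(z+z')},\qquad \operatorname{Re}z,\ \operatorname{Re}z'>0.
\]

We realize $\HH^d$ as $\RR^{d-1}\times(0,\infty)$, with origin $o=(0,1)$. The distance $d_h$ and the volume $\cH^d$ are given by
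\[
\cosh d_h(x,y)=1+\frac{|x-y|^2}{2x_dy_d},\qquad\cH^d(dx)=x_d^{-d}\,dx,
\]
see \cite[Section 4.6]{Ratcliffe}. In the coordinates $x=(e^{t/2}\zeta,e^t)$, with $\zeta\in\RR^{d-1}$ and $t\in\RR$, this becomes
\begin{equation}\label{eq:coords}
2\cosh d_h(o,x)=2\cosh t+|\zeta|^2,\qquad x_d^{\rho}\,\cH^d(dx)=d\zeta\,dt .
\end{equation}

\subsection{Radial functions and their transform}

A function $g$ on $\HH^d$ is radial if $g(x)$ is determined by $r=d_h(o,x)$, and we then also write $g(r)$. Let $\cR$ be the class of measurable radial functions $g\colon\HH^d\to[0,\infty]$ with $\int g(x)x_d^\rho\,\cH^d(dx)<\infty$. For $f,g\in\cR$ and $\lambda\in\RR$ define
\begin{align*}
\widehat g(\lambda)&\coloneqq\int_{\HH^d}g(x)\,x_d^{\rho+i\lambda}\,\cH^d(dx)=\int_\RR\int_{\RR^{d-1}}g(x)\,e^{i\lambda t}\,d\zeta\,dt,\\
(f*g)(x)&\coloneqq\int_{\HH^d}f(d_h(x,y))\,g(y)\,\cH^d(dy).
\end{align*}
The function $\widehat g$ is bounded. It is real and even, since $d_h(o,x)$ is even in $t$ by \eqref{eq:coords}. It is the usual spherical transform, written as the Fourier transform of the Abel transform. The two results of this subsection are versions of classical facts about it, see \cite{Helgason,Koornwinder}. The idea of controlling convolution with a non-negative function through its transform at $0$ goes back to Herz \cite{Herz}.

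\begin{lemma}\label{lem:conv}
If $f,g\in\cR$, then $f*g\in\cR$ and $\widehat{f*g}=\widehat f\,\widehat g$.
\end{lemma}
\begin{proof}
The function $f*g$ is invariant under the isometries fixing $o$, hence radial. For $y=(y',y_d)$, the isometry $x\mapsto(y',0)+y_dx$ takes $o$ to $y$ and multiplies heights by $y_d$. Therefore
\[
\int_{\HH^d}f(d_h(x,y))\,x_d^{\rho+i\lambda}\,\cH^d(dx)=y_d^{\rho+i\lambda}\,\widehat f(\lambda).
\]
Integrate this against $g(y)\,\cH^d(dy)$, using Tonelli's theorem for $\lambda=0$ and then Fubini's theorem for general $\lambda$.
\end{proof}

The kernel $(\cosh r+\cosh s)^{-\rho}$ in the next proof is borrowed from the theory of the Mehler--Fock transform, compare \cite[Formula 14.12.4]{NIST}. No result of that theory is used.

\begin{proposition}\label{prop:inv}
Let $g\in\cR$ be finite and continuous at $o$, and suppose that $\widehat g\ge0$. Then
\[
g(o)=\int_0^\infty\widehat g\,d\nu,\qquad\text{where}\qquad
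\nu(d\lambda)\coloneqq\frac{1}{2^{d-1}\pi^{d/2}\,\Gamma(\frac d2)}\left|\frac{\Gamma(\rho+i\lambda)}{\Gamma(i\lambda)}\right|^2d\lambda.
\]
\end{proposition}
\begin{proof}
We first show that, for $s\in\RR$,
\begin{equation}\label{eq:key}
\int_0^\infty\widehat g(\lambda)\,|\Gamma(\rho+i\lambda)|^2\cos(\lambda s)\,d\lambda
=\pi(2\pi)^\rho\,\Gamma(\rho)\int_0^\infty\frac{g(r)\sinh^{2\rho}r}{(\cosh r+\cosh s)^\rho}\,dr.
\end{equation}
By the beta integral, $k(t)\coloneqq e^{\rho t}(1+e^t)^{-2\rho}$ has Fourier transform $|\Gamma(\rho+i\lambda)|^2/\Gamma(2\rho)$. By Stirling's formula this is $O(|\lambda|^{2\rho-1}e^{-\pi|\lambda|})$ as $|\lambda|\to\infty$. Fubini's theorem and Fourier inversion for $k$ thus show that the left side of \eqref{eq:key} equals
\[
\pi\Gamma(2\rho)\int_\RR\int_{\RR^{d-1}}g(x)\,k(t-s)\,d\zeta\,dt
=\pi\Gamma(2\rho)\,\omega_{d-1}\int_0^\infty g(r)\,J(r)\sinh r\,dr.
\]
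Here we used polar coordinates in $\zeta$, with $|\zeta|^2=2\cosh r-2\cosh t$, and put
\[
J(r)\coloneqq\int_{-r}^r(2\cosh r-2\cosh t)^{\rho-1}k(t-s)\,dt.
\]
Since $2\cosh r-2\cosh t=e^{-t}(e^r-e^t)(e^t-e^{-r})$, the substitution $y=(e^t-e^{-r})/(e^r-e^t)$ gives
\[
J(r)=\int_0^\infty\frac{e^{\rho s}(2\sinh r)^{2\rho-1}\,y^{\rho-1}}{\big(e^s+e^{-r}+(e^s+e^r)y\big)^{2\rho}}\,dy
=\Bf(\rho,\rho)\,\frac{(2\sinh r)^{2\rho-1}}{(2\cosh r+2\cosh s)^\rho}.
\]
As $\omega_{d-1}=2\pi^\rho/\Gamma(\rho)$, this proves \eqref{eq:key}.

Both sides of \eqref{eq:key} are holomorphic in the strip $|\operatorname{Im}s|<\pi$. On the left this follows from the Stirling bound. On the right, $\cosh s\notin(-\infty,-1]$, so the integrand is bounded, locally uniformly in $s$, by a multiple of its value at $s=0$. That value is integrable by \eqref{eq:key}. We may therefore put $s=i\theta$ with $0<\theta<\pi$ and differentiate in $\theta$ under the integrals. Write
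\[
z=\sinh\tfrac r2,\qquad\eps=\cos\tfrac\theta2,\qquad h(z)=g(r)\cosh^{d-2}\tfrac r2.
\]
Then $\cosh r+\cos\theta=2(z^2+\eps^2)$ and $g(r)\sinh^{2\rho}r\,dr=2^dh(z)z^{2\rho}\,dz$, and we obtain
\begin{equation}\label{eq:poisson}
\int_0^\infty\widehat g(\lambda)\,|\Gamma(\rho+i\lambda)|^2\lambda\sinh(\theta\lambda)\,d\lambda
=2^d\pi^{\rho+1}\Gamma(\rho+1)\sin\tfrac\theta2\int_0^\infty h(z)\,\frac{\eps z^{2\rho}}{(z^2+\eps^2)^{\rho+1}}\,dz.
\end{equation}

Now let $\theta\uparrow\pi$, so that $\eps\downarrow0$. The last fraction has integral $\frac12\Bf(\frac d2,\frac12)$ for every $\eps$ and is at most $\eps/z^2$. The function $h$ is continuous at $0$ with $h(0)=g(o)$. It is integrable on $[\delta,\infty)$ for every $\delta>0$, again by \eqref{eq:key} with $s=0$. Hence the right side of \eqref{eq:poisson} tends to $2^{d-1}\pi^{d/2+1}\Gamma(\frac d2)\,g(o)$. On the left, $\lambda\sinh(\theta\lambda)$ increases to $\lambda\sinh(\pi\lambda)=\pi/|\Gamma(i\lambda)|^2$, and monotone convergence completes the proof.
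\end{proof}

\subsection{The Poisson zero cell}\label{sec:model}

The hyperplanes form a Poisson process with intensity measure $\gamma\mu$, where $\mu$ is the isometry-invariant measure on totally geodesic hypersurfaces of $\HH^d$. We normalize $\mu$ as in \cite{BT}: the hyperplanes meeting a segment of length $r$ have $\gamma\mu$-measure $2\beta r$, where
\begin{equation}\label{eq:beta}
\beta\coloneqq\frac{\gamma\,\Gamma(\frac d2)}{2\sqrt\pi\,\Gamma(\rho+1)}=\frac{\rho\,\gamma}{\gamma_c^{(d)}}.
\end{equation}
The parameter in Theorem \ref{thm:super} is thus $a=(\beta-\rho)/2$. We use this notation for all $\gamma$, so that the critical case is $a=0$.

Up to a null set, $x\in Z_o$ means that no hyperplane of the process separates $x$ from $o$. Hence $\PP(x\in Z_o)=e^{-2\beta d_h(o,x)}$. A hyperplane avoiding $o$, $x$ and $y$ separates either none or exactly two of the three pairs formed by these points. So the hyperplanes separating at least one pair have $\gamma\mu$-measure $\beta$ times the perimeter of the triangle $oxy$. Integrating the resulting void probability $\PP(x,y\in Z_o)$ gives the usual starting point
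\begin{equation}\label{eq:start}
\EE\cH^d(Z_o\cap B_R)^2=\int_{B_R}\int_{B_R}e^{-\beta(d_h(o,x)+d_h(x,y)+d_h(y,o))}\,\cH^d(dx)\,\cH^d(dy),\qquad0<R\le\infty,
\end{equation}
where $B_\infty\coloneqq\HH^d$.

\section{The critical cell: Proof of Theorem \ref{thm:critical} and Corollary \ref{cor:div}}\label{sec:critical}

Put $q(z)\coloneqq1-e^{-2z}$. For $u,v,w>0$ let $p\coloneqq u+v+w$ and
\[
W(u,v,w)\coloneqq\big(q(p)q(u)q(v)q(w)\big)^{\rho-1}\,q(u+v)\,q(u+w)\,q(v+w).
\]
Let $T_R\coloneqq\{(u,v,w)\in(0,\infty)^3:u+v\le R,\ u+w\le R\}$. Finally, let
\[
A_d\coloneqq2^{1-d}\omega_d\,\omega_{d-1}=\frac{2\pi^{d-1}}{(d-2)!},
\]
where the equality is the duplication formula for the Gamma function.

\begin{lemma}\label{lem:triangle}
For $\gamma>0$ and $0<R\le\infty$,
\[
\EE\cH^d(Z_o\cap B_R)^2=A_d\int_{T_R}e^{-4ap}\,W(u,v,w)\,du\,dv\,dw.
\]
\end{lemma}
\begin{proof}
Let $s=d_h(o,x)$, $t=d_h(o,y)$ and $r=d_h(x,y)$, and let $\theta\in[0,\pi]$ be the angle of the triangle at $o$. Use polar coordinates for $x$ and $y$, and replace $\theta$ by $r$ through the law of cosines $\cosh r=\cosh s\cosh t-\sinh s\sinh t\cos\theta$. The measure in \eqref{eq:start} becomes
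\[
\omega_d\omega_{d-1}(\sinh s\sinh t)^{d-1}\sin^{d-2}\theta\,d\theta\,ds\,dt
=\omega_d\omega_{d-1}\,D^{\rho-1}\sinh r\sinh s\sinh t\,dr\,ds\,dt,
\]
where $|s-t|<r<s+t$ and
\[
D\coloneqq(\sinh s\sinh t\sin\theta)^2=\big(\cosh(s+t)-\cosh r\big)\big(\cosh r-\cosh(s-t)\big).
\]
Substitute $(s,t,r)=(u+v,u+w,v+w)$. The Jacobian is $2$, the domain becomes $T_R$, and
\begin{gather*}
D=4\sinh p\sinh u\sinh v\sinh w=\tfrac14e^{2p}q(p)q(u)q(v)q(w),\\
\sinh r\sinh s\sinh t=\tfrac18e^{2p}q(u+v)q(u+w)q(v+w).
\end{gather*}
The measure is therefore $A_d\,e^{2\rho p}\,W\,du\,dv\,dw$, while the integrand in \eqref{eq:start} is $e^{-2\beta p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The function $q$ increases from $0$ to $1$. Moreover, $\rho-1\ge-\frac12$ and $q(u+v)\le q(p)^{1/2}$. Hence
\begin{equation}\label{eq:dom}
\lim_{L\to\infty}W(Lu,Lv,Lw)=1,\qquad W(Lu,Lv,Lw)\le\big(q(u)q(v)q(w)\big)^{-1/2}\quad\text{for }L\ge1.
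\end{equation}
The majorant is integrable on bounded sets. Lemma \ref{lem:triangle} with $a=0$ and dominated convergence give
\[
\frac{\EE\cH^d(Z_o\cap B_R)^2}{R^3}=A_d\int_{T_1}W(Ru,Rv,Rw)\,du\,dv\,dw\longrightarrow A_d\int_0^1(1-u)^2\,du=\frac{A_d}3.
\]
The variance has the same asymptotics, because $\EE\cH^d(Z_o\cap B_R)=\omega_d\int_0^Re^{-2\rho r}\sinh^{2\rho}r\,dr\le\omega_dR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:div}]
Take $R=\infty$ in Lemma \ref{lem:triangle} and rescale by $L=1/(4a)$. By \eqref{eq:dom} and dominated convergence,
\[
(4a)^3\,\EE\cH^d(Z_o)^2=A_d\int_{(0,\infty)^3}e^{-p}\,W(Lu,Lv,Lw)\,du\,dv\,dw\longrightarrow A_d\qquad\text{as }a\downarrow0.
\]
It remains to note that $4a=(d-1)(\gamma-\gamma_c^{(d)})/\gamma_c^{(d)}$ by \eqref{eq:beta}.
\end{proof}

\section{The supercritical cell: Proof of Theorem \ref{thm:super}}\label{sec:super}

Let $\gamma>\gamma_c^{(d)}$, so that $a>0$, and put $f(x)\coloneqq e^{-\beta d_h(o,x)}$. The following formula is the one obtained by means of Legendre functions in \cite[Section 4.1]{BT}. The substitution in our proof is that of Lemma \ref{lem:triangle} for a triangle with one vertex at infinity.

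\begin{lemma}\label{lem:transform}
We have $f\in\cR$ and
\[
\widehat f(\lambda)=\frac\gamma4\,\pi^{\frac{d-2}2}\,\Gamma\Big(\frac d2\Big)\left|\frac{\Gamma(a+\frac{i\lambda}2)}{\Gamma(a+\frac{d+1}2+\frac{i\lambda}2)}\right|^2,\qquad\lambda\in\RR.
\]
\end{lemma}
\begin{proof}
Write $f=\beta\int_0^\infty e^{-\beta r}\mathbf 1_{B_r}\,dr$. By \eqref{eq:coords}, the section of $B_r$ at a fixed $t\in(-r,r)$ is the Euclidean ball $|\zeta|^2\le2\cosh r-2\cosh t$. Let $\kappa\coloneqq\pi^\rho/\Gamma(\rho+1)$ be the volume of the unit ball in $\RR^{d-1}$. Then
\[
\widehat f(\lambda)=\beta\kappa\int_0^\infty\int_{-r}^re^{-\beta r+i\lambda t}\,(2\cosh r-2\cosh t)^\rho\,dt\,dr.
\]
Substitute $r=u+v$ and $t=v-u$ with $u,v>0$. Since $2\cosh r-2\cosh t=e^{u+v}(1-e^{-2u})(1-e^{-2v})$, the integral splits into two complex conjugate factors:
\[
\widehat f(\lambda)=2\beta\kappa\left|\int_0^\infty e^{-(2a+i\lambda)u}(1-e^{-2u})^\rho\,du\right|^2
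=\frac{\beta\kappa}2\left|\Bf\Big(a+\frac{i\lambda}2,\rho+1\Big)\right|^2.
\]
For $\lambda=0$ all integrands are non-negative and the result is finite. This proves $f\in\cR$ and justifies the use of Fubini's theorem for every $\lambda$. Inserting \eqref{eq:beta} gives the stated constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $g\coloneqq f*(f*f)$, so that $g(o)=\EE\cH^d(Z_o)^2$ by \eqref{eq:start}. Lemmas \ref{lem:conv} and \ref{lem:transform} show that $g\in\cR$ and $\widehat g=(\widehat f\,)^3\ge0$. The triangle inequality $|d_h(x,y)-d_h(o,y)|\le d_h(o,x)$, applied in the outer convolution, gives
\[
e^{-\beta d_h(o,x)}g(o)\le g(x)\le e^{\beta d_h(o,x)}g(o).
\]
As $g$ is finite almost everywhere, it follows that $g(o)<\infty$ and that $g$ is continuous at $o$. Proposition~\ref{prop:inv} now yields
\begin{equation}\label{eq:spectral}
\EE\cH^d(Z_o)^2=\frac{\gamma^3\pi^{d-3}}{2^{d+5}}\,\Gamma\Big(\frac d2\Big)^2
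\int_0^\infty\left|\frac{\Gamma(a+\frac{i\lambda}2)}{\Gamma(a+\frac{d+1}2+\frac{i\lambda}2)}\right|^6\left|\frac{\Gamma(\rho+i\lambda)}{\Gamma(i\lambda)}\right|^2d\lambda.
\end{equation}

As in \cite{BT}, the rest is a change of notation. By the duplication formula, the integrand in \eqref{eq:spectral} is $2^{d-1}\Phi(s)\Phi(-s)$ at $s=i\lambda/2$, where
\[
\Phi(s)\coloneqq\frac{\Gamma(a+s)^3\,\Gamma(\frac{d-1}4+s)\,\Gamma(\frac{d+1}4+s)}{\Gamma(a+\frac{d+1}2+s)^3\,\Gamma(s)\,\Gamma(\frac12+s)}.
\]
This integrand is even in $\lambda$ and non-negative, and its integral is finite. Hence, with absolute convergence,
\[
\EE\cH^d(Z_o)^2=\frac{\gamma^3\pi^{d-2}}{32}\,\Gamma\Big(\frac d2\Big)^2\,\frac1{2\pi i}\int_{-i\infty}^{i\infty}\Phi(s)\Phi(-s)\,ds.
\]
By definition \cite[Section 1.1]{MS},
\begin{equation}\label{eq:G}
G^{5,5}_{10,10}\left(1\,\middle|\,\begin{matrix}a_1,\dots,a_{10}\\b_1,\dots,b_{10}\end{matrix}\right)
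=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\prod_{j=1}^5\Gamma(b_j-s)\,\Gamma(1-a_j+s)}{\prod_{j=6}^{10}\Gamma(a_j-s)\,\Gamma(1-b_j+s)}\,ds,
\end{equation}
where the path separates the poles of the factors $\Gamma(b_j-s)$ in the numerator from those of the factors $\Gamma(1-a_j+s)$. The parameters in Theorem \ref{thm:super} satisfy $a_j+b_j=1$ for all $j$, and
\[
(b_1,\dots,b_5)=\big(a,a,a,\tfrac{d-1}4,\tfrac{d+1}4\big),\qquad
(a_6,\dots,a_{10})=\big(a+\tfrac{d+1}2,a+\tfrac{d+1}2,a+\tfrac{d+1}2,0,\tfrac12\big).
\]
So the integrand in \eqref{eq:G} is $\Phi(s)\Phi(-s)$. The imaginary axis is an admissible path because $b_1,\dots,b_5>0$.
\end{proof}

\begin{remark}
A reader who prefers to quote the Plancherel theorem, as is done in \cite{BT}, can skip Proposition~\ref{prop:inv}. That theorem says that $g\mapsto\widehat g$ extends to an isometry from the radial functions in $L^2(\HH^d)$ to $L^2((0,\infty),\nu)$, see \cite[Theorem 2.4]{Koornwinder}. For $f_R\coloneqq f\mathbf 1_{B_R}$, it combines with Lemma \ref{lem:conv} to give $\langle f_R,f_R*f_R\rangle=\int_0^\infty(\widehat{f_R})^3\,d\nu$. As $R\to\infty$, the left side increases to $\EE\cH^d(Z_o)^2$. On the right, $\widehat{f_R}\to\widehat f$ uniformly because $f\in\cR$, and in $L^2((0,\infty),\nu)$ because $f\in L^2(\HH^d)$. This gives \eqref{eq:spectral} again, still without the Kunze--Stein phenomenon.
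\end{remark}

\end{document}
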